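\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ee}{\mathbf{e}}

\title[Basic moves and positive margins]{Basic moves and positive margins in tables with structural zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rapallo and Yoshida asked for which sets of structural zeros the basic $2\times 2$ moves connect every fiber of two-way tables with positive margins. We prove that this property is coNP-hard to decide, so that no condition verifiable in polynomial time describes it unless $\mathrm{P}=\mathrm{NP}$. When positivity is imposed on the rows only, we give a complete combinatorial characterization, and we show that deciding it is coNP-complete. The same characterization tells when the toric ideal of the model is the saturation of the ideal of $2$-minors by the row ideals, and it shows that a single ideal quotient then suffices.
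\end{abstract}

\maketitle

\section*{Introduction}
By the work of Diaconis and Sturmfels \cite{DS}, a set of moves connects all contingency tables having the same margins exactly when the corresponding binomials generate the toric ideal of the model. For complete two-way tables one can take the \textit{basic moves}, which correspond to the $2$-minors of a generic matrix. If some cells are structural zeros, the other cells form the edge set of a bipartite graph, and longer moves appear. Ohsugi and Hibi \cite{OH} prove that the $2$-minors generate the toric ideal if and only if every cycle of length at least $6$ has a chord, and Aoki and Takemura \cite{AT} show that the minimal Markov basis consists of all the chordless cycles.

A small set of moves may nevertheless be enough once the margins are known to be positive. Chen, Dinwoodie and Yoshida \cite{CDY} test this by means of ideal quotients, Kahle, Rauh and Sullivant \cite{KRS} by means of primary decomposition, and Hara, Takemura and Yoshida \cite{HTY} study it for logistic regression. Rapallo and Yoshida \cite{RY} consider incomplete two-way tables, among them the square tables with structural zeros on the diagonal, and they ask for a necessary and sufficient condition on the structural zeros under which the basic moves connect all fibers with positive margins (see also \cite{Yo}). The single fiber whose margins are all equal to $1$ has a literature of its own, starting from \cite{DGH}. Dyer, Jerrum and M\"uller \cite{DJM} show that it is connected for all induced subgraphs precisely in the chordal bipartite case, and in \cite{Bo} it is proved that deciding whether two given tables of this fiber are connected is PSPACE-complete. The latter result does not apply to the problem of Rapallo and Yoshida, which concerns all positive fibers at once.

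Here we show that their problem has no efficiently verifiable answer, unless $\mathrm{P}=\mathrm{NP}$, and we solve it completely when only row sums are required to be positive. Section \ref{sec:pre} fixes the notation and relates connectivity to ideal quotients. In Section \ref{sec:pivots}, we introduce the \textit{pivots} of a chordless cycle (see Definition \ref{def:pivot}). If every chordless cycle of length at least $6$ has a pivot with positive margin, then two tables $u,v$ of the fiber are joined by at most $\frac32\|u-v\|_1$ basic moves (see Proposition \ref{prop:sufficient}). For any prescribed set of positive rows, this condition is also necessary, even if those row sums are assumed to be arbitrarily large (see Theorem \ref{thm:rows}). In Section \ref{sec:hard}, we apply the criterion to a family of graphs built from Boolean formulas, and we obtain the hardness result (see Theorem \ref{thm:formula} and Corollary \ref{cor:hard}). When both row and column sums are positive, we give an exact finite test (see Proposition \ref{prop:finite}), but we do not obtain a structural description like the one for rows, and we do not know whether that problem lies in coNP.

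\section{Preliminaries and ideals of basic moves}\label{sec:pre}

Let $G$ be a finite bipartite graph without isolated vertices. The vertices in its two classes are called \textit{rows} and \textit{columns}, and its edges are called \textit{cells}. Thus the structural zeros are the non-adjacent pairs formed by a row and a column. For a vertex or a set of vertices $X$, we write $N(X)$ for the set of its neighbours.

A \textit{table} is a vector $u\in\NN^{E(G)}$. Its entry in the cell $rc$ is $u(r,c)$, and $\ee_{rc}$ is the table with a single unit in that cell. The \textit{margin} of $u$ at a vertex is the sum of the entries of the cells containing that vertex. A \textit{fiber} is the set of all tables with given margins. If $T\subseteq V(G)$, a table or a fiber is \textit{$T$-positive} if its margin at each vertex of $T$ is positive.

If the rows $r\neq r'$ are both adjacent to the columns $c\neq c'$, the vector
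\[
\ee_{rc'}+\ee_{r'c}-\ee_{rc}-\ee_{r'c'}
\]
is a \textit{basic move}. We write $u\sim v$ if there is a sequence of tables from $u$ to $v$ in which consecutive tables differ by a basic move. A fiber is \textit{connected} if $u\sim v$ for all its elements $u,v$.

Let $\KK$ be a field and let $S=\KK[x_{rc}\mid rc\in E(G)]$. The \textit{toric ideal} $I_G\subset S$ is generated by the binomials $x^u-x^v$ with $u,v$ in the same fiber. It is prime and contains no monomial. We denote by $J_G\subseteq I_G$ the ideal generated by the $2$-minors $x_{rc}x_{r'c'}-x_{rc'}x_{r'c}$ corresponding to the basic moves. By \cite[Theorem 1.1]{DES},
\begin{equation}\label{eq:walk}
x^u-x^v\in J_G \quad\Longleftrightarrow\quad u\sim v .
\end{equation}
For a row $r$, let $P_r=(x_{rc}\mid c\in N(r))$. For a set $T$ of rows, let $P_T=\prod_{r\in T}P_r$, with $P_\emptyset=S$. The next lemma is an instance of the quotient method of \cite{CDY}.

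\begin{lemma}\label{lem:colon}
Let $T$ be a set of rows and let $t\geq 1$. If every fiber whose margins on $T$ are at least $t$ is connected, then $I_G=(J_G:P_T^t)$.
\end{lemma}
\begin{proof}
If $fP_T^t\subseteq J_G\subseteq I_G$, then $f\in I_G$, because $I_G$ is prime and contains no monomial. Conversely, let $u,v$ lie in the same fiber and let $x^w\in P_T^t$. The margins of $u+w$ on $T$ are at least $t$, hence $u+w\sim v+w$. By \eqref{eq:walk}, $x^w(x^u-x^v)\in J_G$.
\end{proof}

A \textit{rotation of length} $k\geq 2$ is a sequence
\[
\gamma=(c_1,r_1,c_2,r_2,\dots,c_k,r_k)
\]
of columns and rows such that $r_i$ is adjacent to $c_i$ and to $c_{i+1}$, with indices modulo $k$. Repetitions are allowed. We set
\[
\gamma^-=\sum_{i=1}^k \ee_{r_ic_i},\qquad \gamma^+=\sum_{i=1}^k \ee_{r_ic_{i+1}}.
\]
The rotation \textit{applies} to a table $u$ if $u\geq\gamma^-$ entrywise, and then it turns $u$ into the table $u-\gamma^-+\gamma^+$, which has the same margins. In words, for each $i$ one unit of row $r_i$ passes from column $c_i$ to column $c_{i+1}$. A rotation of length $2$ either is a basic move or changes nothing. The tables $\gamma^-$ and $\gamma^+$ are not affected by a cyclic renumbering. They are also preserved if we exchange the roles of rows and columns and read $\gamma$ backwards.

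A \textit{hole} is a chordless cycle of $G$ with at least $6$ vertices. We denote by $R(C)$ and $K(C)$ the sets of rows and of columns of a hole $C$. Going around $C$ gives a rotation, and reversing the direction exchanges $\gamma^-$ and $\gamma^+$.

The following two lemmas are the usual decomposition into cycles and the usual splitting along a chord (compare \cite{AT,OH}). We include the proofs in order to keep track of the lengths.

\begin{lemma}\label{lem:cycles}
If $u$ and $v$ lie in the same fiber, then $u$ is turned into $v$ by a sequence of rotations whose lengths add up to $\frac12\|u-v\|_1$.
\end{lemma}
\begin{proof}
Assume $u\neq v$. Orient a cell $rc$ from $c$ to $r$ if $u(r,c)>v(r,c)$, and from $r$ to $c$ if $u(r,c)<v(r,c)$. Since the margins agree, a vertex with an entering arc also has a leaving arc. Hence there is a directed cycle $\gamma=(c_1,r_1,\dots,c_k,r_k)$. It applies to $u$, and it decreases $\|u-v\|_1$ by $2k$. We conclude by induction.
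\end{proof}

\begin{lemma}\label{lem:chord}
Let $\gamma$ be a rotation of length $k\geq 3$ which applies to $u$ and is not the rotation of a hole. Then its effect on $u$ is obtained by two successive rotations, whose lengths are less than $k$ and add up to $k+1$.
\end{lemma}
\begin{proof}
We claim that $r_i$ is adjacent to $c_j$ for some indices with $j\neq i,i+1$. Indeed, if $c_i=c_j$ or $r_i=r_j$ for some $i\neq j$, then $r_i$ is adjacent to $c_j$ and $r_j$ is adjacent to $c_i$. As $k\geq 3$, the equalities $j=i+1$ and $i=j+1$ cannot both hold. If there are no repetitions, $\gamma$ is a cycle, and it has a chord by hypothesis.

After renumbering, $i=k$ and $2\leq j\leq k-1$. It is enough to apply
\[
(c_j,r_j,\dots,c_k,r_k)\quad\text{and then}\quad(c_1,r_1,\dots,c_{j-1},r_{j-1},c_j,r_k),
\]
whose lengths are $k-j+1$ and $j$.
\end{proof}

This already reduces the infinitely many $T$-positive fibers to finitely many binomials.

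\begin{proposition}\label{prop:finite}
Let $T\subseteq V(G)$. All $T$-positive fibers are connected if and only if
\[
(x^{\gamma^-}-x^{\gamma^+})\prod_{rc\in F}x_{rc}\in J_G
\]
for the rotation $\gamma$ of every hole $C$ and for every minimal set $F$ of cells covering the vertices of $T\setminus V(C)$.
\end{proposition}
\begin{proof}
The two exponent vectors of such a binomial lie in a $T$-positive fiber, so the condition is necessary. Assume that it holds. By Lemmas \ref{lem:cycles} and \ref{lem:chord}, it suffices to perform by basic moves the rotation $\gamma$ of a hole $C$ on a $T$-positive table $u\geq \gamma^-$. The support of $u-\gamma^-$ covers $T\setminus V(C)$, so it contains a minimal cover $F$. Therefore $x^{u-\gamma^-}(x^{\gamma^-}-x^{\gamma^+})\in J_G$, and \eqref{eq:walk} applies.
\end{proof}

\section{Pivots and connectivity}\label{sec:pivots}

A hole has no chord along which it can be split. However, one well-placed unit outside the hole can serve the same purpose, and it returns to its cell at the end.

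\begin{lemma}\label{lem:four}
Let $\gamma$ be the rotation of a hole $C$, of length $k$, and assume that $\gamma$ applies to $u$. Let $h$ be a vertex with at least three neighbours on $C$, and assume that $u$ is positive on a cell joining $h$ to a vertex of $N(V(C))$. Then the effect of $\gamma$ on $u$ is obtained by four successive rotations, whose lengths are less than $k$ and add up to $k+5$.
\end{lemma}
\begin{proof}
By the symmetry between rows and columns, we may suppose that $h$ is a row. Since $C$ is chordless, $h\notin R(C)$. Let $c\in N(R(C))$ be a column with $u(h,c)>0$; it may belong to $C$. Renumber $\gamma$ cyclically so that $c$ is adjacent to $r_k$, and choose $1\leq p<q<s\leq k$ with $c_p,c_q,c_s\in N(h)$. Consider
\begin{align*}
\gamma_1&=(c_s,r_s,\dots,c_k,r_k,\ c,h),\\
\gamma_2&=(c_q,r_q,\dots,c_{s-1},r_{s-1},\ c_s,h),\\
\gamma_3&=(c_p,r_p,\dots,c_{q-1},r_{q-1},\ c_q,h),\\
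\gamma_4&=(c,r_k,\ c_1,r_1,\dots,c_{p-1},r_{p-1},\ c_p,h).
\end{align*}
We have $u\geq\gamma^-+\ee_{hc}$, and we follow these $k+1$ units as the four rotations are performed in order. The unit of row $h$ visits the columns $c,c_s,c_q,c_p,c$. The unit of row $r_k$ goes from $c_k$ to $c$ under $\gamma_1$, and from $c$ to $c_1$ under $\gamma_4$. For $i<k$, the unit of row $r_i$ is used exactly once, and it goes from $c_i$ to $c_{i+1}$. Hence each rotation applies in its turn, and the total effect is that of $\gamma$.

The four lengths are $k-s+2$, $s-q+1$, $q-p+1$ and $p+1$, and their sum is $k+5$. Each is at least $2$, so each is at most $k-1$.
\end{proof}

\begin{definition}\label{def:pivot}
Let $C$ be a hole of $G$. A vertex $h$ is a \textit{pivot} of $C$ if
\begin{enumerate}
\item $h$ has at least three neighbours on $C$;
\item every neighbour of $h$ has a neighbour on $C$.
\end{enumerate}
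\end{definition}

For a row $h$, these conditions read $|N(h)\cap K(C)|\geq 3$ and $N(h)\subseteq N(R(C))$. The second one guarantees that Lemma \ref{lem:four} can be used wherever the units of $h$ are placed.

\begin{proposition}\label{prop:sufficient}
Let $T\subseteq V(G)$, and assume that every hole has a pivot in $T$. Then any two tables $u,v$ of a $T$-positive fiber are joined by at most $\frac32\|u-v\|_1$ basic moves.
\end{proposition}
\begin{proof}
We show by induction on $k$ that a rotation of length $k$, applied to a table of the fiber, can be performed by at most $3k-5$ basic moves. This is clear for $k=2$. Let $k\geq 3$. If the rotation does not come from a hole, Lemma \ref{lem:chord} and the induction hypothesis give at most $3(k+1)-10<3k-5$ moves. If it comes from a hole $C$, let $h\in T$ be a pivot of $C$. The table is positive on some cell containing $h$, and the other vertex of this cell lies in $N(V(C))$. Lemma \ref{lem:four} and the induction hypothesis give at most $3(k+5)-20=3k-5$ moves. The statement now follows from Lemma \ref{lem:cycles}.
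\end{proof}

Since at least $\frac14\|u-v\|_1$ basic moves are always needed, the bound has the right order. For sets of rows the converse of Proposition \ref{prop:sufficient} holds, in a strong form.

\begin{theorem}\label{thm:rows}
Let $T$ be a set of rows of $G$. The following conditions are equivalent:
\begin{enumerate}
\item every hole of $G$ has a pivot in $T$;
\item every $T$-positive fiber is connected;
\item for some $t\geq1$, every fiber whose margins on $T$ are at least $t$ is connected;
\item $I_G=(J_G:P_T)$;
\item $I_G=(J_G:P_T^t)$ for some $t\geq 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:sufficient} gives $(1)\Rightarrow(2)$, and Lemma \ref{lem:colon} gives $(2)\Rightarrow(4)$ and $(3)\Rightarrow(5)$. The implications $(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)$ are trivial.

$(5)\Rightarrow(1)$. Suppose that a hole $C$, with rotation $\gamma=(c_1,r_1,\dots,c_k,r_k)$, has no pivot in $T$. Write $R=R(C)$ and $K=K(C)$, and let $D$ be the set of columns outside $N(R)$. Note that $D\cap K=\emptyset$. We partition $T\cup R$ into
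\begin{align*}
T_1&=\{r\in T\cup R\mid N(r)\cap D\neq\emptyset\},\\
T_2&=\{r\in T\cup R\mid N(r)\cap D=\emptyset,\ N(r)\cap K\neq\emptyset\},\\
T_3&=\{r\in T\cup R\mid N(r)\cap (D\cup K)=\emptyset\}.
\end{align*}
Then $R\subseteq T_2$. Each row of $T_2$ has at most two neighbours in $K$: for the rows of $R$ this holds because $C$ is chordless, and for the others because they are not pivots.

For each $r\in T$ choose a column $f(r)\in N(r)$, with $f(r)\in D$ if $r\in T_1$ and $f(r)\in K$ if $r\in T_2$. Fix $t\geq 1$, and set
\[
w=t\sum_{r\in T}\ee_{rf(r)},\qquad u=w+\gamma^-,\qquad v=w+\gamma^+.
\]
Since $x^w\in P_T^t$ and $x^{\gamma^-}-x^{\gamma^+}\in I_G$, condition (5) fails once we prove that $u\not\sim v$.

Let $z$ be any table in the fiber of $u$. Only the rows of $T\cup R$ have a nonzero margin. Among these, only the rows of $T_1$ are adjacent to $D$, and the total margin of $T_1$ equals that of $D$. Therefore all the units of $z$ in the rows of $T_1$ lie in $D$. It follows that all the units in the columns of $K$ come from rows of $T_2$. The total margin of $T_2$ equals that of $K$, and so
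\begin{equation}\label{eq:block}
\text{if } z(r,c)>0, \text{ then } r\in T_2 \text{ if and only if } c\in K .
\end{equation}

Let $X=\{r\in T_2\mid N(r)\cap K=\{c_1,c_2\}\}$, and define
\[
\varphi(z)=\sum_{r\in X}z(r,c_1).
\]
Consider a basic move between two tables of the fiber that involves a row $r\in X$. Each of its four cells is positive in one of the two tables. By \eqref{eq:block}, both its columns lie in $K$, so they are $c_1$ and $c_2$. Again by \eqref{eq:block}, its other row lies in $T_2$. That row is adjacent to $c_1$ and $c_2$, hence it belongs to $X$. Thus the move does not change $\varphi$. The same is obviously true for the moves that involve no row of $X$. On the other hand, $X\cap R=\{r_1\}$, so that $\varphi(u)=\varphi(v)+1$. Hence $u\not\sim v$.
\end{proof}

For $T=\emptyset$, Theorem \ref{thm:rows} is the criterion of \cite{OH} for the equality $I_G=J_G$. We record two consequences for the case in which $T$ is the set of all rows. The first one includes the square tables of size at least $4$ with structural zeros on the diagonal, considered in \cite{RY}, with no assumption on the column sums.

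\begin{corollary}\label{cor:sparse}
Let $d\in\{1,2\}$. If each column contains at most $d$ structural zeros and there are at least $3d+1$ rows, then every fiber with positive row sums is connected. The bound $3d+1$ cannot be lowered.
\end{corollary}
\begin{proof}
A hole $C$ has at least three rows, so every column lies in $N(R(C))$. Three columns of $C$ have structural zeros in at most $3d$ rows altogether, and any other row is a pivot. For sharpness, take a hexagon and replace each row by $d$ copies. The resulting graph has $3d$ rows, and its holes have no pivot among the rows.
\end{proof}

The second one shows that the property cannot be described by forbidden subtables.

\begin{corollary}\label{cor:embed}
By adding rows, every graph $G$ can be enlarged to a graph in which all fibers with positive row sums are connected.
\end{corollary}
\begin{proof}
For each nonempty set $K$ of columns, add a row $h_K$ with $N(h_K)=K$. Each hole $C$ of the new graph has the pivot $h_{K(C)}$.
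\end{proof}

The hypothesis that $T$ consists of rows cannot be dropped from Theorem \ref{thm:rows}.

\begin{example}\label{ex:twosided}
Let $G$ be the graph whose cells are marked by $*$ in the following array.
\[
\begin{array}{c|ccccc}
 & c_1&c_2&c_3&d&d'\\ \hline
r_1&*&*&0&*&0\\
r_2&0&*&*&*&0\\
r_3&*&0&*&*&0\\
h&*&*&*&*&*\\
h'&0&0&0&*&*
\end{array}
\]
No hole contains $h$ or $d$, so the only hole is the hexagon $C$ on the first three rows and columns. It has no pivot, because $d'$ and $h'$ have no neighbour on $C$. Still, all fibers with positive margins are connected. In fact, let $F$ be a set of cells as in Proposition \ref{prop:finite}. If $F$ contains a cell $hc$ with $c\neq d'$, or a cell $rd$ with $r\neq h'$, then Lemma \ref{lem:four} performs the rotation of $C$ by rotations of length $2$. Otherwise $F$ contains $hd'$ and $h'd$. A basic move produces a unit in $hd$, after which we rotate $C$ as before and undo that move.
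\end{example}

\section{Graphs of Boolean formulas}\label{sec:hard}

We now construct graphs whose holes correspond to the choices in a satisfiability problem, and whose pivots correspond to the conflicts between these choices.

Let $\Phi$ be a Boolean formula in conjunctive normal form, with at least two variables and no empty clause. By adding the clauses $y\vee\neg y$, we may assume that every literal occurs in $\Phi$. We form pairwise disjoint sets $Z_1,\dots,Z_k$ as follows: for each variable $y$ we take the set $\{y,\neg y\}$, and for each clause we take the set of the occurrences of literals in it. Note that $k\geq 3$. Let $\Gamma$ be the graph on $Z=Z_1\cup\dots\cup Z_k$ in which each occurrence of a literal is joined to the opposite literal in the set of its variable. Then $\Gamma$ is a disjoint union of stars, without isolated vertices.

A \textit{transversal} is a set $A\subseteq Z$ with exactly one element in each $Z_i$. It selects a truth value for each variable and one literal in each clause. It contains no edge of $\Gamma$ if and only if all the literals selected in the clauses are true. Hence, as in the standard reduction of satisfiability to the independent set problem,
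\begin{equation}\label{eq:sat}
\Phi \text{ is satisfiable}\quad\Longleftrightarrow\quad\text{some transversal contains no edge of }\Gamma .
\end{equation}

\begin{definition}\label{def:formula}
The graph $G_\Phi$ has the columns $c_1,\dots,c_k$, indexed modulo $k$, and one more column $p_z$ for each $z\in Z$. Its rows are of two kinds:
\begin{enumerate}
\item for each $i$ and each $z\in Z_i$, a \textit{choice row} $r_z$ with $N(r_z)=\{c_i,c_{i+1},p_z\}$;
\item for each edge $e=\{z,z'\}$ of $\Gamma$, a \textit{conflict row} $h_e$ with
\[
N(h_e)=\{c_1,\dots,c_k,p_z,p_{z'}\}.
\]
\end{enumerate}
For a transversal $A$, we denote by $C_A$ the hole with columns $c_1,\dots,c_k$ and rows $r_z$, $z\in A$.
\end{definition}

The graph $G_\Phi$ can be computed from $\Phi$ in polynomial time. It is $2$-connected, since it is obtained from a cycle $C_A$ by adding first the other rows and then the columns $p_z$, each new vertex having at least two neighbours among the previous ones.

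\begin{lemma}\label{lem:holes}
The holes of $G_\Phi$ are exactly the cycles $C_A$. Moreover, $C_A$ has a pivot among the rows if and only if $A$ contains an edge of $\Gamma$.
\end{lemma}
\begin{proof}
Let $C$ be a hole. We use repeatedly that $V(C)$ contains no $4$-cycle.

Let $r_z$ be a choice row on $C$, with $z\in Z_i$. At least one of $c_i,c_{i+1}$ lies on $C$. If $p_z$ were on $C$, its other neighbour on $C$ would be a conflict row. This row is adjacent to both $c_i$ and $c_{i+1}$, and we would get a $4$-cycle. Hence the neighbours of $r_z$ on $C$ are $c_i$ and $c_{i+1}$. It follows that $C$ cannot contain both a choice row and a conflict row.

Suppose that all the rows of $C$ are conflict rows. There are at least three of them, so no column $c_i$ lies on $C$. Then $C$ gives a cycle in $\Gamma$, which is impossible. Therefore all the rows of $C$ are choice rows, and all its columns are among $c_1,\dots,c_k$. Two rows from the same set $Z_i$ would give a $4$-cycle. Thus $C$ passes through $c_1,\dots,c_k$ in cyclic order, that is, $C=C_A$ for a transversal $A$.

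The rows with at least three neighbours on $C_A$ are the conflict rows, and
\[
N(R(C_A))=\{c_1,\dots,c_k\}\cup\{p_z\mid z\in A\}.
\]
Hence $h_e$ is a pivot of $C_A$ if and only if $e\subseteq A$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\Phi$ be as above.
\begin{enumerate}
\item If $\Phi$ is not satisfiable, then every fiber of $G_\Phi$ with positive row sums is connected.
\item If $\Phi$ is satisfiable, then for every $t\geq 1$ there is a disconnected fiber of $G_\Phi$ in which all row sums and all column sums are at least $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{eq:sat} and Lemma \ref{lem:holes}, every hole has a pivot among the rows, and Proposition \ref{prop:sufficient} applies.

(2) Let $A$ be a transversal containing no edge of $\Gamma$, and let $\gamma$ be the rotation of $C_A$. For each edge $e$ of $\Gamma$, choose an endpoint $z(e)\notin A$. Set
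\[
w=\sum_{z\in Z}\ee_{r_zp_z}+\sum_{e\in E(\Gamma)}\ee_{h_ep_{z(e)}},\qquad u=t(w+\gamma^-),\qquad v=t(w+\gamma^+).
\]
The tables $u$ and $v$ lie in the same fiber, and all their margins are at least $t$.

Let $D=\{p_z\mid z\notin A\}$, and let $B$ be the set of the rows outside $C_A$. We have $N(D)\subseteq B$, and the total margin of $B$ equals that of $D$. Hence, in every table of the fiber, all the units in the rows of $B$ lie in $D$.

Suppose that a basic move between two tables of the fiber changes the entry of a cell of $C_A$, lying in the column $c_i$. Each of the two rows of the move has a positive entry in column $c_i$ in one of the two tables, so neither row belongs to $B$. Thus the move involves two distinct rows of $C_A$. But two such rows have at most one common neighbour in $G_\Phi$, because $k\geq3$. This is a contradiction. Therefore basic moves never change the entries on $C_A$. As $u$ and $v$ differ there, $u\not\sim v$.
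\end{proof}

Since satisfiability is NP-complete \cite{Co}, we arrive at our result on the problem of Rapallo and Yoshida.

\begin{corollary}\label{cor:hard}
Given a set of structural zeros, it is coNP-hard to decide whether the basic moves connect every fiber with positive row and column sums. This remains true for $2$-connected graphs, and with the lower bound $1$ on the margins replaced by any fixed $t\geq 1$. In particular, a necessary and sufficient condition for this property cannot be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$, and the property has no polynomially verifiable certificates unless $\mathrm{NP}=\mathrm{coNP}$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:formula}, for every $t\geq1$ the graph $G_\Phi$ has the property if and only if $\Phi$ is not satisfiable.
\end{proof}

When only the row sums are positive, the complexity is determined exactly.

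\begin{corollary}\label{cor:complete}
It is coNP-complete to decide whether the basic moves connect every fiber with positive row sums, or equivalently whether $I_G=(J_G:P_T)$, where $T$ is the set of all rows.
\end{corollary}
\begin{proof}
Hardness follows from Theorem \ref{thm:formula}. By Theorem \ref{thm:rows}, a negative answer is certified by a hole with no pivot among the rows, and such a certificate is checked in polynomial time.
\end{proof}

\end{document}
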